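\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Rolle type inequality and the Tang--Zhang conjecture]{A Rolle type inequality and a proof of the Tang--Zhang conjecture in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree $n\ge2$ with all zeros in the closed unit disk and with critical points $w_1,\dots,w_{n-1}$. We prove that $\sum_j|a-w_j|^{-1}\ge n-1$ at every zero $a$ of $p$, and we find all cases of equality. This settles, for every degree and every exponent $\lambda\ge1$, the strengthening of Sendov's conjecture proposed by Tang and Zhang. The main tool is a complex analogue of Rolle's theorem for sums: if $p(a)=p(a')$ with $a\ne a'$ and $p'(a)\ne0$, then $\sum_j|a'-w_j|/|a-w_j|>n-3$, and the constant $3$ is optimal. The proofs use no computer verification.
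\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Tang--Zhang conjecture}
The Gauss--Lucas theorem confines the critical points of a polynomial to the convex hull of its zeros, but says little about their distances from one prescribed zero. Let $p$ have degree $n\ge2$, all zeros in the closed unit disk, and critical points $w_1,\dots,w_{n-1}$, listed with multiplicity. In 1958 Sendov conjectured that $\min_j|a-w_j|\le1$ for each zero $a$ of $p$.

Brown and Xiang~\cite{BX99} proved this for $n\le8$, and Tao~\cite{Tao22} for all large $n$. The general case was obtained in 2026 by Mazur~\cite{Maz26} with computer assistance. Tao~\cite{Tao26} simplified that argument, and Borrego-Morell~\cite{BM26} gave a short version without numerical certificates. Two strengthenings followed: Borcea's $2$-variance conjecture~\cite{BF26,Zha26b} and Schmeisser's conjecture~\cite{Zha26c}.

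In their work on Schoenberg type inequalities of negative order, Tang and Zhang predicted that Sendov's bound holds on average over the critical points. In an equivalent normalization, their conjecture~\cite[Conjecture~1.10]{TZ25} reads as follows; see also~\cite[Conjecture~19]{Tao26}. A term with zero denominator counts as $+\infty$.

\begin{conj}[\cite{TZ25}]\label{conj:TZ}
Let $p$ be a polynomial of degree $n\ge2$ with all zeros in the closed unit disk. For every zero $a$ of $p$ and every $\lambda\ge1$,
\begin{equation}\label{eq:TZ}
\sum_{j=1}^{n-1}\frac1{|a-w_j|^{\lambda}}\ge n-1 .
\end{equation}
\end{conj}

The assertion becomes stronger as $\lambda$ decreases, and it is false for $0<\lambda<1$~\cite{TZ25}. Sendov's conjecture is the limit $\lambda\to\infty$. Zhang~\cite{Zha26a} proved \eqref{eq:TZ} for $\lambda\ge2$, using a computer certificate for $6\le n\le10^6$. We prove the endpoint case.

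\begin{thm}\label{thm:main}
Let $p$ be a monic polynomial of degree $n\ge2$ with all zeros in the closed unit disk, and let $w_1,\dots,w_{n-1}$ be its critical points. Then, for every zero $a$ of $p$,
\begin{equation}\label{eq:main}
\sum_{j=1}^{n-1}\frac1{|a-w_j|}\ge n-1 .
\end{equation}
Equality holds if and only if $|a|=1$ and $p$ is one of
\[
z^n-a^n,\qquad (z-a)(z+a)^{n-1},\qquad (z-a)(z^2+taz+a^2)\quad(n=3,\ 1\le t\le2).
\]
\end{thm}

Thus the harmonic mean of the distances from a zero to the critical points never exceeds the radius of a disk containing the zeros. The power mean inequality gives the rest of the conjecture.

\begin{cor}
Conjecture~\ref{conj:TZ} is true. For $\lambda>1$, equality holds in \eqref{eq:TZ} exactly when $|a|=1$ and $p$ is a multiple of $z^n-a^n$.
\end{cor}

\begin{remark}
For $\lambda=2$, a counterexample would have $|a-w_j|^{-1}$ bounded in mean square, and the product estimates of~\cite{Tao26,Zha26a} depend on such a bound. For $\lambda=1$ none is available. Indeed, for the extremal polynomial $(z-1)(z+1)^{n-1}$, a single critical point contributes $n/2$ to the sum in \eqref{eq:main}.
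\end{remark}

\subsection{A Rolle type inequality}
Classical complex versions of Rolle's theorem, such as the Grace--Heawood theorem~\cite[Chapter~4]{RS02}, locate one critical point when $p(a)=p(a')$. Our substitute for mean square estimates is a version that controls a sum over all of them.

\begin{thm}\label{thm:rolle}
Let $p$ be any complex polynomial of degree $n\ge3$, with critical points $w_1,\dots,w_{n-1}$. If $a\ne a'$, $p(a)=p(a')$ and $p'(a)\ne0$, then
\[
\sum_{j=1}^{n-1}\frac{|a'-w_j|}{|a-w_j|}\ \ge\ n-3+\frac{6+4\sqrt2}{n+1+2\sqrt2}.
\]
No lower bound $n-C$ with $C<3$ is valid for all $n$.
\end{thm}

This theorem describes a zero-free $\ell^1$-ball for a multiaffine polynomial $I$. We prove it by combining Lagrange's condition at an extremal zero of $I$ with a differential equation for $I$. A counterexample to Theorem~\ref{thm:main} would give a point at a definite distance from the zero set of $I$. That distance bounds the logarithmic derivatives of $I$, and the resulting lower bound for $|I|$ is incompatible with $|p(0)|\le|a|$.

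Several ingredients come from earlier work. The reciprocal coordinates, the evaluations of $p$ at $0$ and $1/a$, and the integration by parts behind Lemma~\ref{lem:identities} belong to the Mazur--Tao argument~\cite{Maz26,Tao26}. Centering at the mean was used in~\cite{Zha26a}. Product inequalities like \eqref{eq:polar} occur in the work on low degrees; see~\cite{BX99}. The search for an $\ell^1$ region was suggested by the nonvanishing of diagonally dominant permanents~\cite{Bre59,Bar19}, and the use of a differential equation at an extremal zero goes back to Laguerre. We assume neither Sendov's conjecture nor the case $\lambda=2$.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:solution} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:core} and determines the cases of equality. Section~\ref{sec:rolle} establishes two zero-free regions and Theorem~\ref{thm:rolle}. Section~\ref{sec:gap} estimates the distance to the zero set, and Section~\ref{sec:end} proves Theorem~\ref{thm:core}. Routine calculations are collected in two appendices.

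\section{Solution of the Tang--Zhang conjecture}\label{sec:solution}

Throughout, $m=n-1$ and $x_+=\max\{x,0\}$. For $u\in\C^m$ put
\[
g(t)=\prod_{j=1}^m(1-t+tu_j),\qquad I(u)=\int_0^1g(t)\,dt,\qquad \mu=\frac1m\sum_ju_j .
\]
Let $g_j$ and $g_{ij}$ denote the product with the indicated factors omitted. The polynomial $I$ is symmetric and affine in each variable. Its partial derivatives are $I_j=\int_0^1tg_j\,dt$ and, for $i\ne j$, $I_{ij}=\int_0^1t^2g_{ij}\,dt$.

\begin{lem}\label{lem:identities}
For every $u\in\C^m$ and $i\ne j$,
\begin{gather}
(u_j-u_i)I_{ij}=I_i-I_j,\label{eq:EPD}\\
\Big(n-\sum_ju_j\Big)I+\sum_ju_j(u_j-1)I_j=1.\label{eq:PDE}
\end{gather}
Furthermore,
\begin{align}
1-\mu\prod_ju_j-n(1-\mu)I&=\sum_j(u_j-\mu)(u_j-1)I_j\label{eq:first}\\
&=\frac1m\sum_{i<j}(u_i-u_j)^2\int_0^1tg_{ij}(t)\,dt.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
Identity \eqref{eq:EPD} follows from $g_i-g_j=t(u_j-u_i)g_{ij}$. For \eqref{eq:PDE}, integrate $-((1-t)g)'$ and use $(1-t)g_j=g-tu_jg_j$. Integrating $(tg)'$ gives $I+\sum_j(u_j-1)I_j=\prod_ju_j$, and subtracting $\mu$ times this from \eqref{eq:PDE} gives \eqref{eq:first}. Finally, $t(u_j-1)g_j=g-g_j$, so
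\[
\sum_j(u_j-\mu)(u_j-1)tg_j=-\sum_j(u_j-\mu)g_j=-\frac1m\sum_{i<j}(u_i-u_j)(g_i-g_j).
\]
This yields \eqref{eq:second}.
\end{proof}

Given $a\in(0,1]$ and nonzero complex numbers $q_1,\dots,q_m$, we write
\begin{equation}\label{eq:notation}
u_j=1-aq_j,\quad r_j=|q_j|,\quad \rho_j=|u_j|,\quad P=\prod_jr_j,\quad \delta=1-a,\quad b=1-a^2 .
\end{equation}

\begin{lem}\label{lem:constraints}
Let $p(z)=(z-a)\prod_{j=1}^m(z-z_j)$, where $0<a\le1$, $|z_j|\le1$ and $z_j\ne a$. Put $q_j=1/(a-w_j)$. Then
\begin{equation}\label{eq:origin}
\rho_j\le r_j\quad(1\le j\le m),\qquad n|I(u)|\le P .
\end{equation}
If $a<1$, then also
\begin{gather}
\prod_j|a+bq_j|\ge1+m\delta,\label{eq:polar}\\
\int_0^1\prod_j|a+tbq_j|\,dt\ge1.\label{eq:polarint}
\end{gather}
\end{lem}

\begin{proof}
Since $u_j=-w_jq_j$, the Gauss--Lucas theorem gives $\rho_j\le r_j$. We have $p'(z)=p'(a)\prod_j(1+(z-a)q_j)$ and $p'(a)=n/\prod_jq_j=\prod_j(a-z_j)$. Integration from $a$ to $0$ and from $a$ to $1/a$ gives
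\[
nI(u)=\prod_j(-z_jq_j),\qquad \int_0^1\prod_j(a+tbq_j)\,dt=\prod_j\frac{1-az_j}{a-z_j}.
\]
As $|z_j|\le1$ and $|1-az_j|\ge|a-z_j|$, we obtain \eqref{eq:origin} and \eqref{eq:polarint}. Finally, $\Re\,(p'/p)(1/a)\ge a/b+ma/(1+a)$, and therefore
\[
\prod_j|a+bq_j|=\frac{a^m|p'(1/a)|}{|p'(a)|}\ge(1+m\delta)\prod_j\Big|\frac{1-az_j}{a-z_j}\Big|\ge1+m\delta.\qedhere
\]
\end{proof}

The heart of the paper is the following statement.

\begin{thm}\label{thm:core}
Let $m\ge5$ and $0<a<1$. No nonzero complex numbers $q_1,\dots,q_m$ with $\sum_jr_j=m$ satisfy both \eqref{eq:origin} and \eqref{eq:polar}.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:core}]
We may suppose that $a$ is a simple zero and, after a rotation, that $0\le a\le1$. If $a=0$, then $\prod_j|w_j|\le1/n$, so \eqref{eq:main} is strict by the AM--GM inequality.

\emph{Case 1: $0<a<1$.} Suppose that $\sum_jr_j\le m$. Multiplying all zeros by $\frac1m\sum_jr_j$, we may assume that $\sum_jr_j=m$. For $m\ge5$ this contradicts Lemma~\ref{lem:constraints} and Theorem~\ref{thm:core}. For $m\le4$ we argue as in~\cite{BM26}. By \eqref{eq:polarint}, AM--GM and H\"older's inequality, $\int_0^1(a+tb)^4dt\ge1$. However,
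\[
\int_0^1(a+tb)^4\,dt=1-\frac{\delta^3}5\,(4+7a+3a^2-3a^3-2a^4+a^5)<1 .
\]
Hence \eqref{eq:main} is strict.

\emph{Case 2: $a=1$.} As in~\cite[Remark~5.1]{TZ25},
\[
\sum_jr_j\ge\Re\sum_jq_j=\Re\frac{p''(1)}{p'(1)}=2\sum_j\Re\frac1{1-z_j}\ge m .
\]
Equality holds if and only if all $|z_j|=1$ and all $q_j>0$. The polynomials listed in the theorem have these properties.

Conversely, assume equality. Then $u_j=1-r_j$, $\mu=0$, and $r_j\ge\frac12$ by \eqref{eq:origin}. Applying \eqref{eq:second} to $u$ and then to $(r_1,\dots,r_m)$ gives
\begin{align*}
1-nI(u)&=\frac1m\sum_{i<j}(r_i-r_j)^2\int_0^1t\prod_{k\ne i,j}(1-tr_k)\,dt,\\
1-P&=\frac1m\sum_{i<j}(r_i-r_j)^2\int_0^1t\prod_{k\ne i,j}(1-t+tr_k)\,dt.
\end{align*}
For $0<t<1$ we have $|1-tr_k|\le1-t+tr_k$, with equality only if $r_k=\frac12$. Since $nI(u)\le P$, it follows that whenever $r_i\ne r_j$, all other $r_k$ equal $\frac12$.

For $m\ne2$, this means that either all $r_j$ equal $1$, or one equals $n/2$ and the others equal $\frac12$. These values determine $p'$, and give $p=z^n-1$ and $p=(z-1)(z+1)^{n-1}$ respectively. For $m=2$ the polynomial is real, so $p=(z-1)(z^2+tz+1)$ with $-2<t\le2$. Its critical points are real exactly when $t\ge1$.
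\end{proof}

\section{Zero-free regions and the Rolle type inequality}\label{sec:rolle}

Let $m\ge2$, and set
\[
\theta_m=\frac{6+4\sqrt2}{m+2+2\sqrt2},\qquad C_m=2-\theta_m,\qquad \eta=\frac{m-1}{m+1}=1-\frac2n,
\]
\[
c(\rho)=\begin{cases}\rho,&0\le\rho\le1,\\ 1+\log\rho,&1\le\rho\le1/\eta,\\ \eta\rho+\log(1/\eta),&\rho\ge1/\eta.\end{cases}
\]

\begin{thm}\label{thm:zerofree}
If $u\in\C^m$ and $I(u)=0$, then
\[
\text{\rm(i)}\quad\sum_j|u_j|\ge m-C_m,\qquad\qquad\text{\rm(ii)}\quad\sum_jc(|u_j|)\ge m-2\eta .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:rolle} assuming Theorem~\ref{thm:zerofree}]
With $u_j=(a'-w_j)/(a-w_j)$ we have $p(a')-p(a)=(a'-a)p'(a)I(u)$, so (i) gives the inequality. Every $u$ with no coordinate equal to $1$ arises in this way. Fix $0<y<1$ and take $u=(-X,y,\dots,y)$. Then
\[
mnI(u)=\sum_{k=0}^m\big((m-k)y^k-kXy^{k-1}\big),
\]
which vanishes for some $X=m(1-y)-y+o(1)$ as $m\to\infty$. For this choice $\sum_j|u_j|=m-2y+o(1)$. Since $y$ may be arbitrarily close to $1$, the constant $3$ is optimal.
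\end{proof}

Both parts of Theorem~\ref{thm:zerofree} come from one extremal problem. Let $h$ be either the identity or $c$. In both cases $h$ is concave and $C^1$, $h(\rho)=\rho$ on $[0,1]$, $\eta\le h'\le1$, and $\Lambda(\rho):=\rho h'(\rho)$ is nondecreasing. The function $\sum_jh(|u_j|)$ tends to infinity with $u$, so it attains its minimum on the closed set $\{I=0\}$.

\begin{lem}\label{lem:extremal}
Suppose that this minimum is less than $m$ and is attained at $u$. Write $\rho_j=|u_j|$, and order the coordinates so that $R:=\rho_1$ is the largest modulus. For $j\ge2$ put
\[
s_j=\frac{1-\Lambda(\rho_j)/\Lambda(R)}{1-\rho_j/R}\in[0,1]\quad\text{if }\rho_j<R,\qquad s_j=1\quad\text{if }\rho_j=R .
\]
Then $R>1$, and at least one of the following holds:
\begin{gather}
R+1+\sum_{j\ge2}s_j(1-\rho_j)\le0,\label{eq:plus}\\
\sum_{j\ge2}s_j(1-\rho_j)\frac{R-\rho_j}{R+\rho_j}\le R-1.\label{eq:minus}
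\end{gather}
\end{lem}

\begin{proof}
We use the Grace--Walsh--Szeg\H{o} theorem~\cite[Section~3.4]{RS02}: every value taken by a symmetric multiaffine polynomial with all arguments in a disk is also taken with all arguments equal to one point of that disk. Since $nI(z,\dots,z)=1+z+\dots+z^m\ne0$ for $|z|<1$, we get $R\ge1$.

If $u_j\ne0$, then $I_j\ne0$, because otherwise $u_j$ could be replaced by $0$. Vary the nonzero coordinates as $u_je^{\xi_j}$. The first variation $\Re\sum_j\Lambda(\rho_j)\xi_j$ must vanish on the complex hyperplane $\sum_ju_jI_j\xi_j=0$. Hence, for some $\gamma\ne0$,
\begin{equation}\label{eq:lagrange}
u_jI_j=\gamma\Lambda(\rho_j)\qquad(1\le j\le m).
\end{equation}
Differentiating \eqref{eq:PDE} in $u_1$, using $I=0$ and dividing by $I_1$, we find
\begin{equation}\label{eq:sumrule}
1+u_1+\sum_{j\ge2}(1-u_j)\zeta_j=0,\qquad \zeta_j:=1-\frac{u_jI_{1j}}{I_1}.
\end{equation}
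Write $u_1=Re^{i\varphi}$. We claim that
\begin{equation}\label{eq:disk}
(u_1-u_j)\zeta_j=e^{i\varphi}s_j(R-\rho_j),\qquad \Big|\zeta_j-\frac{s_jR}{R+\rho_j}\Big|\le\frac{s_j\rho_j}{R+\rho_j}.
\end{equation}

If $u_j\ne u_1$, then \eqref{eq:EPD} and \eqref{eq:lagrange} give $\zeta_j=(1-\Lambda(\rho_j)/\Lambda(R))/(1-u_j/u_1)$. This vanishes if $\rho_j=R$. If $\rho_j<R$, we use the fact that for $|z|=t<1$ the point $(1-t)/(1-z)$ lies on the circle with center $1/(1+t)$ and radius $t/(1+t)$. In both cases \eqref{eq:disk} follows.

If $u_j=u_1$, replace these two coordinates by $u_1(1+\xi)$ and $u_1(1+\xi')$, where $\xi+\xi'+(1-\zeta_j)\xi\xi'=0$. This preserves $I=0$. Since $h$ is concave and strictly increasing, minimality forces $|1+\xi|+|1+\xi'|\ge2$. The second order terms give $\Re((1-\zeta_j)\xi^2)+(\Im\xi)^2\ge0$ for all $\xi$. This says that $|\zeta_j-\frac12|\le\frac12$, which proves the claim.

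Now multiply \eqref{eq:sumrule} by $e^{-i\varphi}(u_1-1)$. By the first part of \eqref{eq:disk}, the $j$th term becomes
\[
s_j(R-\rho_j)(u_1-1)-e^{-i\varphi}(1-u_1)^2\zeta_j .
\]
With $x=\cos\varphi$, the number $e^{-i\varphi}(1-u_1)^2$ has real part $(1+R^2)x-2R$ and modulus $1+R^2-2Rx$. Taking real parts and using the second part of \eqref{eq:disk}, we obtain
\begin{equation}\label{eq:master}
(R^2-1)x+\sum_{j\ge2}s_j(1-\rho_j)\,\frac{R^2-\rho_j-xR(1-\rho_j)}{R+\rho_j}\le0 .
\end{equation}

Suppose that $R=1$. Then all $s_j=1$ and some $\rho_j<1$, so \eqref{eq:master} forces $x=1$. Thus $u_1=1$, and \eqref{eq:sumrule} becomes $2+\sum_{j\ge2}(1-\rho_j)=0$, which is absurd. Hence $R>1$. The left side of \eqref{eq:master} is affine in $x$, so it is nonpositive at $x=1$ or at $x=-1$. Division by $R-1$ or by $R+1$ gives \eqref{eq:plus} or \eqref{eq:minus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
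It suffices to consider a minimizer as in Lemma~\ref{lem:extremal}. Put
\[
\Delta=\sum_j(1-\rho_j)_+,\qquad D=\sum_j(\rho_j-1)_+\ge R-1,\qquad y=1-\frac{\Delta}{m-1},\qquad \ell=h'(R).
\]
Thus $y$ is the mean of $\min\{\rho_j,1\}$ over $j\ge2$. We have $m-\sum_j\rho_j=\Delta-D$ and $m-\sum_jc(\rho_j)\le\Delta-\eta D$. Also $s_j(R-\rho_j)=R-\rho_j/\ell$ whenever $\rho_j<1$.

Suppose first that \eqref{eq:plus} holds. For every $j\ge2$ we have $s_j(1-\rho_j)\ge1-\rho_j-(1/\ell-1)$, and $(m-1)(1/\ell-1)\le2$. Hence $\Delta-D\le2-2R<0$. This gives (i). It also gives (ii), since $\Delta-\eta D\le(1-\eta)(m-1)=2\eta$.

Now suppose that \eqref{eq:minus} holds. The function $(1-\rho)(R-\rho/\ell)/(R+\rho)$ is convex on $[0,1]$ and vanishes at $1$. A term of \eqref{eq:minus} with $\rho_j>1$ is at least $-(\rho_j-1)(R-1)/(R+1)$. Jensen's inequality therefore yields
\begin{equation}\label{eq:jensen}
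\Delta\,\frac{R-y/\ell}{R+y}\le(D+2)\,\frac{R-1}{R+1}.
\end{equation}

\emph{Proof of {\rm(i)}.} Here $\ell=1$ and $k:=\Delta-D>0$. The quotient $\frac{(R-y)(R+1)}{(R+y)(R-1)}$ decreases in $R$, so \eqref{eq:jensen} remains true with $R$ replaced by $D+1$. It then reads
\begin{equation}\label{eq:k}
k(D+1-y)\le2yD .
\end{equation}
In particular $k\le2y\le2-2k/(m-1)$, so $\theta:=2-k\ge4/n$. With $t=1-y$ and $D=(m-1)t-k$, inequality \eqref{eq:k} becomes
\[
2(m-1)t^2-\big(2+(m-2)\theta\big)t+\theta(2-\theta)\le0 .
\]
Hence the discriminant $(m^2+4m-4)\theta^2-(12m-8)\theta+4$ is nonnegative. Its zeros are $(6\pm4\sqrt2)/(m+2\pm2\sqrt2)$, and the smaller one is less than $4/n$. Thus $\theta\ge\theta_m$, which is (i).

\emph{Proof of {\rm(ii)} when $R\ge1/\eta$.} Here $\ell=\eta$. Suppose that $\Delta>\eta(D+2)$. Then $\Delta>\eta(R+1)$, that is, $2(1-y)>(1-\eta)(R+1)$. This is equivalent to $(\eta R-y)(R+1)>(R+y)(R-1)$, and together with $\Delta/\eta>D+2$ it contradicts \eqref{eq:jensen}. Hence $\Delta-\eta D\le2\eta$.

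\emph{Proof of {\rm(ii)} when $R<1/\eta$.} Here $\ell=1/R$, and the terms of \eqref{eq:minus} with $\rho_j\ge1$ vanish. Put $t=1-1/R<2/n$. Jensen's inequality now gives $\Delta(1-y)\le t(R+y)$, or
\[
\Delta(\Delta+t)\le(m-1)t(R+1).
\]
If $\Delta>2\eta+t$, then $\Delta>mt$, and so
\[
\Delta(\Delta+t)>(2\eta+t)nt=(m-1)t(2+t/\eta)\ge(m-1)t(R+1),
\]
a contradiction. Hence $m-\sum_jc(\rho_j)\le\Delta-\log R\le\Delta-t\le2\eta$.
\end{proof}

\section{The distance to the zero set}\label{sec:gap}

In Sections~\ref{sec:gap} and~\ref{sec:end} we suppose that $q_1,\dots,q_m$ form a counterexample to Theorem~\ref{thm:core}. In addition to \eqref{eq:notation}, we write
\begin{gather*}
\alpha=m\delta,\qquad T=1+\alpha,\qquad L=\log T,\qquad \varepsilon=|\mu|\prod_j\rho_j,\\
v=\frac1m\sum_j(r_j-1)^2,\qquad \beta=\frac1m\sum_j\rho_j^2,\qquad W=\frac1m\sum_j|u_j-\mu|^2,\\
\kappa_j=r_j-\rho_j\ge0,\qquad \kappa=\sum_j\kappa_j=m-\sum_j\rho_j,\qquad \tilde\kappa=m-\sum_jc(\rho_j).
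\end{gather*}
By Theorem~\ref{thm:zerofree} and $c'\le1$, the $\ell^1$-distance from $u$ to $\{I=0\}$ is at least
\[
G:=\max\{\kappa-C_m,\ \tilde\kappa-2\eta\}.
\]
The aim of this section is the following bound.

\begin{prop}\label{prop:gap}
If $5\le m\le11$, then $\kappa>7/4$. If $m\ge12$, then $G>1/2$.
\end{prop}

\subsection{Basic estimates}
Since $|a+bq_j|^2=1+b(r_j^2-\rho_j^2)$, inequality \eqref{eq:polar} says that
\begin{equation}\label{eq:L}
L\le\sum_jL_j,\qquad L_j:=\tfrac12\log(1+2\kappa_j\sigma_j),\qquad \sigma_j:=\tfrac b2(r_j+\rho_j).
\end{equation}
We also have $|1-ar_j|\le\rho_j\le1+ar_j$, $|1-\mu|\le a$, and
\begin{equation}\label{eq:W}
W=a^2(1+v)-|1-\mu|^2=\beta-|\mu|^2 .
\end{equation}

\begin{lem}\label{lem:basic}
Put $\Phi(v)=1+0.35(m-1)v$ and $\beta_0=(m-3)\delta/(2+\alpha)$. Then
\begin{gather}
1/P\ge e^{v/2}\Phi(v),\label{eq:P}\\
\beta\le v+\beta_0,\label{eq:beta}\\
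\varepsilon\le(1-\kappa/m)^n\le\beta^{n/2},\qquad \varepsilon\le e^{-\tilde\kappa}.\label{eq:eps}
\end{gather}
If $G>0$, then
\begin{equation}\label{eq:key}
1-\varepsilon\le aP\sqrt{1+v}\,\sqrt{1+\Big(\frac m{nG}\Big)^2a^2(1+v)} .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:P} we may assume $v>0$, and we use the classical extremal configuration for a product with given mean and variance. Let $t=\sqrt{v/(m-1)}<1$ and $d=(m-1)t$. The vector $(1+d,1-t,\dots,1-t)$ has the same first two moments as $(r_j)$, and $r_j\le1+d$ by Cauchy--Schwarz. Let $Q$ be the quadratic interpolating $\log$ doubly at $1-t$ and simply at $1+d$. As $\log'''>0$, we have $\log\le Q$ on $(0,1+d]$. Hence
\[
P\le(1+d)(1-t)^{m-1}\le(1+d)e^{-d-v/2}.
\]
Since $d^2=(m-1)v$, Lemma~\ref{lem:elem}(a) gives \eqref{eq:P}.

By \eqref{eq:polar} and AM--GM, $b(1+v-\beta)\ge e^z-1$, where $z=2L/m$. Put $\tau=\alpha/(2+\alpha)$. Then $L\ge2\tau(1+\tau^2/3)$, so $(2+\alpha)z\ge4\delta(1+\tau^2/3)$ and $z\ge2\delta(1-\tau)$. Using $e^z-1\ge z(1+z/2)$, we get
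\[
(2+\alpha)(e^z-1)\ge4\delta\Big(1+\delta+\frac{\tau^2}3-\delta\tau\Big)\ge4\delta\Big(1+\delta-\frac{3\delta^2}4\Big)=b(2+3\delta).
\]
This proves \eqref{eq:beta}. The bounds \eqref{eq:eps} follow from $|\mu|\le\frac1m\sum_j\rho_j\le1$, the power mean inequality, and $\log\rho\le c(\rho)-1$.

Finally, $I$ is affine in $u_j$ and does not vanish when $u_j$ is moved by less than $G$. Therefore $|I_j|\le|I|/G\le P/(nG)$. By \eqref{eq:first} and Cauchy--Schwarz,
\[
1-\varepsilon\le P\Big(|1-\mu|+\frac m{nG}\,a\sqrt{1+v}\,\sqrt W\Big).
\]
A second application of Cauchy--Schwarz, with \eqref{eq:W}, gives \eqref{eq:key}.
\end{proof}

Define $\omega(t)=\log t-1+1/t$ for $t\ge1$, and $\omega(t)=0$ for $0\le t\le1$. This function is concave on $[2,\infty)$. Maximizing in $x$ shows that
\begin{equation}\label{eq:tangent}
\log(1+tx)\le x+\omega(t)\qquad(t,x\ge0).
\end{equation}

\subsection{The bound $\kappa>7/4$}

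\begin{lem}\label{lem:74}
Let $t_j=T\kappa_j$ and $Z=\sum_j(t_j-1)_+$. Then $Z\le(T\kappa-2)_+$. If $\alpha\le5$ or $m\le11$, then $\kappa>7/4$.
\end{lem}

\begin{proof}
Put $U_j=a+br_j-1$. Then $\sum_jU_j=a\alpha$ and $U_j-\delta\kappa_j=\delta(ar_j+\rho_j-1)\ge0$. We have three bounds:
\begin{align}
TL_j&\le U_j+T\omega(T)&&\text{for all }j,\label{eq:b1}\\
TL_j&\le U_j+\delta\alpha\kappa_j&&\text{if }t_j\le1,\label{eq:b2}\\
TL_j&\le U_j+\delta\alpha\kappa_j+\tfrac12\delta^2\kappa_j+(\tfrac T9-\delta)(t_j-1)&&\text{if }t_j>1.\label{eq:b3}
\end{align}
The first follows from $L_j\le\log(1+U_j)$ and \eqref{eq:tangent}. For the second, the identity
\[
|a+bq_j|^2=(1+\delta\kappa_j)^2+2\kappa_j(U_j-\delta\kappa_j)
\]
gives $L_j\le\delta\kappa_j+\kappa_j(U_j-\delta\kappa_j)$. For the third, \eqref{eq:tangent} and Lemma~\ref{lem:elem}(b) give $L_j\le\sigma_j/T+(t_j-1)/9$. Here $\sigma_j=U_j+\delta(1-\kappa_j)+\frac12\delta^2\kappa_j$ and $1-\kappa_j=\alpha\kappa_j-(t_j-1)$.

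Note that $TL=\alpha+T\omega(T)$. The bound for $Z$ is clear unless exactly one index $i$ has $t_i>1$. In that case, summing \eqref{eq:b1} for $i$ and \eqref{eq:b2} for the other indices gives $\kappa-\kappa_i\ge1$. So again $Z\le T\kappa-2$.

Suppose that $\kappa\le7/4$. Summing \eqref{eq:b2} and \eqref{eq:b3}, and using $\delta\le\alpha/5$, we obtain
\[
T\omega(T)\le0.925\,\delta\alpha+(\tfrac T9-\delta)Z,\qquad 0\le Z\le\tfrac14(7\alpha-1)_+ .
\]
This fails at $Z=0$, because $T\omega(T)\ge3\alpha^2/(6+2\alpha)$ by Lemma~\ref{lem:elem}(c) and $3m>0.925(6+2m)$. So $\alpha>1/7$, and the inequality holds at the other endpoint:
\begin{equation}\label{eq:endZ}
T\omega(T)\le\frac{T(7\alpha-1)}{36}+\delta(0.25-0.825\alpha).
\end{equation}

If $10/33\le\alpha\le5$, this contradicts Lemma~\ref{lem:elem}(c). If $\alpha<10/33$, multiply \eqref{eq:endZ} by $36(3+\alpha)$ and use the same lower bound for $T\omega(T)$ to get
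\[
27\alpha^2-7\alpha^3-17\alpha+3\le24\alpha(0.25-0.825\alpha).
\]
This implies $44.6\alpha^2-23\alpha+3\le0$, which is impossible since the discriminant is negative. Finally, if $5<\alpha<m\le11$, then $\delta/T\ge5/66$, and \eqref{eq:endZ} gives $\omega(1+\alpha)\le0.132\alpha$. This fails at $\alpha=5$ and $\alpha=11$, hence between them by concavity.
\end{proof}

\subsection{Degrees $m\ge12$}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By Lemma~\ref{lem:74} we may assume $m\ge12$. Suppose that $G\le1/2$. Then
\[
x:=\tfrac52-\kappa\ge\theta_m\ge8.3/m .
\]
Put $f_j=(\rho_j-1.09)_++\kappa_j/2$ and $F=\sum_jf_j$, so that $\sigma_j\le b(1.09+f_j)$. Since $\frac n2\log(1/\eta)\le1.09$, concavity gives $c(\rho)\le\rho-\frac2n(\rho-1.09)_+$. Consequently, for any real $G_1$,
\begin{equation}\label{eq:F}
\tilde\kappa\le2\eta+G_1\quad\Longrightarrow\quad2F\le m(2+G_1-\kappa)+G_1-2 .
\end{equation}

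\emph{Case 1: $\alpha\le5$.} Here $\kappa>7/4$ and $2F\le mx-\frac32$. We have $L_j\le0.09b\kappa_j+\frac12\log(1+2b\kappa_j(1+f_j))$. Use $\log(1+z)\le z$ if $t_j\le1$, and \eqref{eq:tangent} with Lemma~\ref{lem:elem}(b) if $t_j>1$. This gives
\[
L_j\le1.09b\kappa_j+\frac{bf_j}T+\Big(\frac19-\frac bT\Big)(t_j-1)_+ .
\]
The last coefficient is nonnegative, since $T-9b\ge(1-3\delta)^2$. By Lemma~\ref{lem:74},
\[
L\le\tfrac19(T\kappa-2)_++\frac{b(F+2)+0.09b\kappa T}T .
\]
Using $bm=\alpha(2-\delta)$ and $b\le2\delta$, we have
\[
b(F+2)+0.09b\kappa T\le\alpha\Big(x+\frac{2.95}m+\delta(0.45-0.68x)\Big)\le\alpha\Big(x+\frac14\Big).
\]
Indeed, since $\delta\le5/m$ and $x\ge8.3/m$, the two terms after $x$ add up to at most $\max\{2.95/m,\ 5.2/m-28.2/m^2\}<\frac14$. Thus
\begin{equation}\label{eq:case1}
L\le\tfrac19(T\kappa-2)_++\big(\tfrac{11}4-\kappa\big)\frac\alpha T .
\end{equation}
As $L>\alpha/T$ and $\kappa>7/4$, this forces $T\kappa>2$.

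If $1/7\le\alpha\le5$, the right side of \eqref{eq:case1} is affine in $\kappa\in[\frac74,\frac52]$. At $\kappa=\frac74$ it is less than $L$, by Lemma~\ref{lem:elem}(c). At $\kappa=\frac52$ it is also less than $L$, because the concave function $\log(1+\alpha)-\frac{\alpha}{4(1+\alpha)}-\frac{1+5\alpha}{18}$ is positive at $\alpha=1/7$ and at $\alpha=5$. This is a contradiction.

If $\alpha<1/7$, then $\kappa_j\le(1+Z)/T\le\kappa-\frac78$ for all $j$. From $L\le\sum_j\kappa_j\sigma_j$ we get
\[
0.934m\le\frac{mL}\alpha\le\frac{2L}b\le2.18\kappa+\big(\kappa-\tfrac78\big)\big(mx-\tfrac32\big)\le\big(\tfrac{13}{16}\big)^2m+3.02,
\]
which is false for $m\ge12$.

\emph{Case 2: $\alpha>5$.} We first show that $\tilde\kappa>2\eta+\frac14$. Lemma~\ref{lem:elem}(d) gives $L_j^2\le b\kappa_j(1.19b\kappa_j+0.35f_j)$. If $\tilde\kappa\le2\eta+\frac14$, then Cauchy--Schwarz and \eqref{eq:F} yield
\begin{equation}\label{eq:CS}
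L^2\le0.175\,b\kappa\Big(\frac{9m-7}4-(m-6.8b)\kappa\Big).
\end{equation}
Maximizing over $\kappa$, we obtain
\[
\frac{L^2}\alpha\le0.2215\,\frac{(2-\delta)\big(1-\frac7{9m}\big)^2}{1-6.8b/m}\le0.2215\cdot2.36<0.523 .
\]
To verify the bound $2.36$, clear the denominator and use convexity in $1/m$. The case $1/m=0$ is trivial, and $1/m=1/12$ gives a quadratic in $\delta$ with negative discriminant. Since $L^2/\alpha$ decreases on $[5,14]$ and exceeds $0.523$ at $14$, we conclude that $\alpha>14$.

Put $X=(1+a)\kappa$. The bound $\rho_j\le1+ar_j$ gives $|a+bq_j|\le1+(1+a)\kappa_j$, so $X\ge L>2.7$. Also $b\kappa=\delta X$ and $\kappa\ge X(1+\delta^2)/2$. Therefore \eqref{eq:CS} implies
\[
L^2\le(1.19-0.0875\alpha)\delta^2X^2+0.0875\,\alpha X(4.5-X)\le0.0875\,\alpha L(4.5-L).
\]
Hence $L<4.5$ and $1\le0.0875\,e^L(4.5-L)/L$. On $[2.7,4.5]$ the right side is largest at $L=3$, where it is less than $0.88$. This contradiction proves that $\tilde\kappa>2\eta+\frac14$.

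It follows that $G>\frac14$ and, by \eqref{eq:eps}, that $\varepsilon<0.144$. Thus \eqref{eq:key} gives
\begin{equation}\label{eq:856}
0.856<a\sqrt{1+16a^2}\;P(1+v)\le\big(4a^2+\tfrac18\big)P(1+v).
\end{equation}
By \eqref{eq:P} we have $1/P\ge1+0.35mv$. Hence $P(1+v)\le1$, which forces $a>1/5$, and $Pv\le1/(0.35m)\le4\delta/7$.

To bound $P$, use \eqref{eq:tangent} and Lemma~\ref{lem:elem}(b):
\[
2L_j\le\log(1+2b\kappa_jr_j)\le2b\kappa_j+r_j-1-\log r_j .
\]
Summation gives $P\le e^{2b\kappa}/T^2$. Moreover $2\kappa\le5-2\theta_m\le\log(3.1m)$, because the last inequality holds at $m=12$ and $\log m+2\theta_m$ increases for $m\ge12$. Therefore
\[
P\le\frac{(3.1\alpha/\delta)^b}{(1+\alpha)^2}\le\frac{(15.5/\delta)^b}{36}.
\]
By Lemma~\ref{lem:elem}(e), the right side of \eqref{eq:856} is less than $0.83$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:end}

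The distance estimate forces $u$ to lie near the origin, which is the point corresponding to $z^n-1$.

\begin{prop}\label{prop:small}
We have $\beta\le1/9$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:core} assuming Proposition~\ref{prop:small}]
Put $\rho_*=\frac13\sqrt{m/(m-2)}$. The mean of any $m-2$ of the $\rho_k$ is at most $\rho_*$, so $|g_{ij}(t)|\le(1-t+t\rho_*)^{m-2}$. Hence
\[
m\int_0^1t|g_{ij}(t)|\,dt\le J:=\frac1{(m-1)(1-\rho_*)^2}.
\]
Here $J<0.78$ for $m=5$, $J<0.58$ for $m=6$, and $J<\frac12$ for $m\ge7$. Thus $\nu:=(J-\frac12)_++3^{1-m}$ satisfies $\nu<0.3$ and $\nu(m-3)<2$. By \eqref{eq:second}, \eqref{eq:origin}, \eqref{eq:eps} and $W\le\beta$,
\begin{equation}\label{eq:local}
1-P|1-\mu|\le\varepsilon+JW\le\tfrac12W+\nu\beta .
\end{equation}

Let $\gamma=1-|1-\mu|$, so that $\delta\le\gamma\le\frac13$. By \eqref{eq:W}, $a^2v\le W\le2(\gamma-\delta)+v$. Using \eqref{eq:beta} and $\delta>0$, the right side of \eqref{eq:local} is at most
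\[
\gamma-\delta+\tfrac12v+\nu\big(v+\tfrac12(m-3)\delta\big)<\gamma+0.8v .
\]
On the other hand, $v\le\beta/a^2\le\frac14$, and $1/P\ge1+1.9v$ by \eqref{eq:P}. So $1-P\ge1.28v$, and the left side of \eqref{eq:local} equals $\gamma+(1-\gamma)(1-P)\ge\gamma+0.85v$. This is a contradiction.
\end{proof}

It remains to prove Proposition~\ref{prop:small}. Define
\[
(y_0,\varepsilon_0)=\begin{cases}\big(1-\frac7{4m},\ (1-\frac7{4m})^n\big),&5\le m\le11,\\[2pt] \big(1-\frac{C_m+1/2}m,\ \frac18\big),&m\ge12,\end{cases}
\qquad \chi=\begin{cases}1.152,&m=5,\\1.214,&m\ge6,\end{cases}
\]
and, for $0\le y<1-C_m/m$,
\[
N(y)=\frac nm\big(m(1-y)-C_m\big),\qquad S(y)=a\sqrt{1+\frac{\chi^2a^2}{N(y)^2}}.
\]
Since $n\theta_m>7$, we have
\begin{equation}\label{eq:N}
N(y)\ge n(1-y)-2+5/m .
\end{equation}
The following scalar inequality is checked in Appendix~\ref{app:top}.

\begin{lem}\label{lem:top}
For all $m\ge5$ and $0<a<1$, we have $y_0^n\le\varepsilon_0$ and
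\[
\Phi\big((y_0^2-\beta_0)_+\big)(1-\varepsilon_0)>S(y_0).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $y_*=\min\{\sqrt\beta,y_0\}$ and $v'=(y_*^2-\beta_0)_+$. Then $v'\le v$ by \eqref{eq:beta}. Also $nG/m\ge N(y_*)>0$. This follows from $\kappa\ge m(1-\sqrt\beta)$ if $y_*=\sqrt\beta$, and from Proposition~\ref{prop:gap} if $y_*=y_0$.

The function $(1+v)e^{-v/2}/\Phi(v)$ decreases. Moreover $(1+v')e^{-v'/2}\le\chi$, where for $m=5$ we use $v'\le y_0^2=0.4225$. Thus \eqref{eq:P} gives $P\sqrt{1+v}\le1/\Phi(v')$ and $P(1+v)\le\chi/\Phi(v')$. Inequality \eqref{eq:key} now yields
\begin{equation}\label{eq:final}
\Phi(v')(1-\varepsilon)\le S(y_*).
\end{equation}
By Proposition~\ref{prop:gap}, either $\kappa>m(1-y_0)$, or $m\ge12$ and $\tilde\kappa>2\eta+\frac12>\log8$. In both cases $\varepsilon\le\varepsilon_0$ by \eqref{eq:eps}. Lemma~\ref{lem:top} therefore excludes $y_*=y_0$. So $y_*=\sqrt\beta<y_0$ and $\varepsilon\le y_*^n$.

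Suppose that $y_*>\frac13$. Set $y_1=\max\{\frac13,\sqrt{\beta_0}\}$ and
\[
\Psi(y)=\Phi(y^2-\beta_0)(1-y^n)-S(y).
\]
We show that $N(y_1)>0$ and $\Psi(y_1)>0$, using $S\le a+\chi^2a^3/(2N^2)$.

\emph{Case 1: $y_1=\frac13$.} By \eqref{eq:N}, $N(\frac13)\ge\frac23(m-2)+\frac5m$, and the square of this number is at least $4(m-3)$ for $m\ge5$. Since $\delta\ge2\beta_0/(m-3)$ and $0.35(m-1)(1-3^{-n})\ge2/(m-3)$, we get
\[
\Psi(\tfrac13)\ge\frac2{9(m-3)}-3^{-n}-\frac{\chi^2}{8(m-3)}>0 .
\]

\emph{Case 2: $y:=y_1=\sqrt{\beta_0}\ge\frac13$.} Put $M=m(1-y^2)-3$. The definition of $\beta_0$ gives $\delta M=2y^2$, so $Y:=aM=M-2y^2>0$. By \eqref{eq:N}, $(1+y)N(y)\ge Y+2-2y+y^2>0$. As $1/a=1+2y^2/Y$, it follows that
\[
\frac{(1+y)N(y)}a\ge Y+2-2y+3y^2\ge Y+\frac53\ge\sqrt{\frac{20Y}3}.
\]
Therefore
\[
\frac{\chi^2a^3}{2N(y)^2\delta}=\frac{\chi^2a^2Y}{4y^2N(y)^2}\le\frac{3\chi^2(1+y)^2}{80y^2}\le0.6\chi^2<0.885 .
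\]
Next, $y^2=1-(M+3)/m$, and $-\log(1-z)\ge z+z^2/2$ gives $y^{m-1}\le e^{-(M+3)/2}$. Hence $y^n/\delta=\frac12My^{m-1}\le e^{-5/2}<0.083$. Thus $\Psi(y_1)\ge\delta(1-0.885-0.083)>0$.

If $y_*\le y_1$, we are in Case~2 and $v'=0$. Then $1-y_*^n\ge1-y_1^n>S(y_1)\ge S(y_*)$, contrary to \eqref{eq:final}.

Otherwise $y_1<y_*<y_0$. On $[y_1,y_0]$, the function $\Psi$ is concave in $y^2$. Indeed, its first term is the product of a positive increasing affine function and a decreasing concave function. Also $1/N(y)$ is convex in $y^2$ for $y\ge\frac13$, and hence so is $S$. Since $\Psi(y_1)>0$, and $\Psi(y_0)>0$ by Lemma~\ref{lem:top}, we get $\Psi(y_*)>0$. This again contradicts \eqref{eq:final}.
\end{proof}

\appendix

\section{Elementary inequalities}

\begin{lem}\label{lem:elem}
The following inequalities hold.
\begin{itemize}
\item[(a)] $e^d\ge(1+d)(1+0.35d^2)$ for $d\ge0$.
\item[(b)] $\omega(t)\le\frac29(t-1)$ for $t\ge1$, and $\omega(t)\le t-1-\log t$ for $t>0$.
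\item[(c)] $(1+\alpha)\omega(1+\alpha)\ge3\alpha^2/(6+2\alpha)$ for $\alpha\ge0$, and $\omega(1+\alpha)>(7\alpha-1)/36$ for $0\le\alpha\le5$.
\item[(d)] $\log(1+x+y)\le\sqrt{x^2+0.7y}$ for $x,y\ge0$.
\item[(e)] If $\frac15\le a<1$, $\delta=1-a$ and $b=1-a^2$, then
\[
\Big(4a^2+\frac18\Big)\Big(\frac{(15.5/\delta)^b}{36}+\frac{4\delta}7\Big)<0.83 .
\]
\end{itemize}
\end{lem}

\begin{proof}
We repeatedly use the fact that $f''\ge K>0$ on an interval implies $f\ge f(x_0)-f'(x_0)^2/(2K)$ there, for any $x_0$ in the interval.

(a) The difference is at least $d^2f(d)$, where $f(d)=\frac3{20}-\frac{11d}{60}+\frac{d^2}{24}+\frac{d^3}{120}+\frac{d^4}{720}$. We have $f''\ge\frac1{12}$, $f(1.4)>0.003$ and $|f'(1.4)|<0.003$. So $f>0$.

(b) The function $\omega(t)-\frac29(t-1)$ vanishes at $1$. Its only interior local maximum is at $t=3$, where it is negative, and it decreases after that. The second bound is trivial for $t\le1$, and for $t\ge1$ it is $2\log t\le t-1/t$.

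(c) Both sides of the first inequality vanish at $0$ together with their derivatives. Their second derivatives are $(1+\alpha)^{-1}\ge(1+\alpha/3)^{-3}$. On $[0,1]$ the second inequality then follows from the positivity of $f(\alpha)=27\alpha^2-7\alpha^3-17\alpha+3$. Here $f''\ge12$, $f(0.37)>0.05$ and $|f'(0.37)|<0.11$. On $[1,5]$ it follows from concavity, since $\omega(2)>\frac16$ and $\omega(6)>\frac{17}{18}$.

(d) Put $s=\sqrt{x^2+0.7y}$, so that $x+y=x+(s^2-x^2)/0.7$. This is at most $s$ if $s\le0.35$, and always at most $0.175+s^2/0.7$. It remains to show that $f(s)=e^s-s^2/0.7\ge1.175$ for $s\ge0.35$. Since $f'$ is convex and $f'(1.3)<0<f'(1.4)$, the only interior local minimum lies in $[1.3,1.4]$. On that interval $f''>0.8$, $f(1.4)>1.25$ and $f'(1.4)<0.06$. Also $f(0.35)>1.24$.

(e) The cubic $(4a^2+\frac18)(1-a)$ is less than $0.64$ on $[0,1]$, so the second term contributes less than $0.37$. Let $f(\delta)$ be the logarithm of the first term. Then
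\[
f''(\delta)=\frac{1-32a^2}{(4a^2+1/8)^2}-2\log\frac{15.5}\delta+3-\frac2\delta<-4 .
\]
Since $f(0.4)<-0.795$ and $|f'(0.4)|<0.28$, we get $e^f<0.46$.
\end{proof}

\section{Proof of Lemma~\ref{lem:top}}\label{app:top}

For $m\le11$ we have $y_0^n=\varepsilon_0$ by definition. For $m\ge12$ put $\kappa_0=m(1-y_0)=\frac52-\theta_m\ge1.807$. Then
\[
-n\log y_0\ge\kappa_0+\frac{\kappa_0(1+\kappa_0/2)}m\ge\frac52-\theta_m+\frac{3.43}m>2.09>\log8,
\]
because the third expression increases for $m\ge12$. This proves the first assertion.

Let $B(\delta)=S(y_0)/(1-\varepsilon_0)$. This is a convex decreasing function of $\delta$. For every $m\ge5$ we have $\chi/N(y_0)\le2.428$ and $\varepsilon_0<0.1251$, so $B(\frac12)<0.9$. As $\Phi\ge1$ on $[0,\infty)$, the lemma holds for $\delta\ge\frac12$.

Let $\delta\le\frac12$, and let $B_0$ be any upper bound for $B(0)$. Convexity gives $B(\delta)\le B_0-2(B_0-0.9)\alpha/m$. On the other hand,
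\[
\Phi\big((y_0^2-\beta_0)_+\big)\ge H-\frac{A\alpha}{2+\alpha},\qquad H=1+0.35(m-1)y_0^2,\quad A=\frac{0.35(m-1)(m-3)}m .
\]
By AM--GM applied to the terms in $2+\alpha$ and $1/(2+\alpha)$, it suffices to show that
\begin{equation}\label{eq:E}
E:=H-\Big(\sqrt A-2\sqrt{(B_0-0.9)/m}\Big)^2>B_0 .
\end{equation}
For $5\le m\le11$, substitution gives the following admissible values of $B_0$ and lower bounds for $E$.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$m$&5&6&7&8&9&10&11\\
\midrule
$B_0$&1.55&1.77&1.96&2.16&2.37&2.61&2.86\\
$E\ge$&1.59&1.84&2.08&2.29&2.50&2.71&2.91\\
\bottomrule
\end{tabular}
\end{center}

For $m\ge12$ we may take $B_0=3.01$. Put $x=1/m$. Since $m(1-y_0^2)-3=2-2\theta_m-\kappa_0^2x\le2-19.8x$, we have
\[
H-A=1-0.35(1-x)\big(m(1-y_0^2)-3\big)\ge0.3+6.93x .
\]
By concavity, $\sqrt{(1-x)(1-3x)}\ge1-2.06x$ on $[0,\frac1{12}]$. Hence
\[
E=H-A+4\sqrt{2.11Ax}-8.44x\ge0.3+6.93x+3.437(1-2.06x)-8.44x>3.02 .
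\]
This proves \eqref{eq:E} in all cases.\qed

\end{document}
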